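\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\bk}{\mathbf k}
\newcommand{\bp}{\mathbf p}
\newcommand{\bq}{\mathbf q}
\newcommand{\T}{\mathbf T}
\newcommand{\G}{\Gamma}
\newcommand{\dd}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\ii}{\mathrm i}

\begin{document}

\title{Large genus asymptotics of open intersection numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the large genus asymptotics of open intersection numbers, that is, of the correlators of the Kontsevich--Penner matrix model. Once normalized by double factorials they are given by one universal expression. The error is uniform in the number of marked points and in their degrees, provided there are few insertions of degree zero. This yields the open counterpart of Aggarwal's theorem for the numbers of Pandharipande, Solomon and Tessler, and shows that a typical surface of doubled genus $g$ has about $\log g$ boundary components.

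For a fixed number of marked points we obtain the asymptotics for every number $b\le(1-\epsilon)g$ of boundary components. Universality persists for $b=o(g)$. It breaks down when $b$ is proportional to $g$, and each insertion then contributes an incomplete beta integral. The proofs rest on the isomonodromic description of the model.
\end{abstract}

\tableofcontents

\section{Introduction and results}

\subsection{Open intersection numbers in large genus}

The Kontsevich--Penner tau function is the formal series in $\T=(T_1,T_2,\dots)$ defined by
\begin{equation}
\tau_N(\T)=\frac{\int\dd H\,\e^{\frac16\Tr H^3-\frac12\Tr H^2\Lambda}\det(1-\Lambda^{-1}H)^{-N}}{\int\dd H\,\e^{-\frac12\Tr H^2\Lambda}},\qquad T_k=\frac1k\Tr\Lambda^{-k},
\end{equation}
where $H$ is a hermitian matrix of arbitrarily large size. For positive integers $\bk=(k_1,\dots,k_n)$ put
\begin{equation}\label{defF}
F_\bk(N):=\frac{\partial^n\log\tau_N}{\partial T_{k_1}\cdots\partial T_{k_n}}\bigg|_{\T=0}=k_1!!\cdots k_n!!\,\Big\langle\tau_{\frac{k_1-1}2}\cdots\tau_{\frac{k_n-1}2}\Big\rangle_o .
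\end{equation}
Odd $k_i$ stand for interior marked points and even $k_i$ for boundary ones. We set
\begin{equation}
\chi:=\tfrac13(k_1+\dots+k_n),\qquad g:=\chi-n+1,
\end{equation}
and we always assume that $\chi$ is an integer, since otherwise $F_\bk=0$. The correlator is a polynomial, $F_\bk(N)=\sum_bF_\bk^{[b]}N^b$. The coefficient $F^{[b]}_\bk$ counts surfaces with $b$ boundary components and $h$ handles, where $g=2h+b-1$ is the doubled genus. In particular only $b\equiv g+1 \pmod 2$ occurs.

For $N=0$ one recovers the Witten--Kontsevich numbers. For $N=1$ one obtains their sum with the open numbers of Pandharipande, Solomon and Tessler \cite{PST,Te}, extended by boundary descendants; this is a theorem \cite{BT,Bu,Al1}. For general $N$ a geometric construction is given in \cite{Sa}, and agreement with a refinement of \cite{PST} was conjectured in \cite{ABT}; see also \cite{Wan}. We take \eqref{defF} as the definition, and nothing below depends on that conjecture.

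Bertola and Ruzza \cite{BR} identified $\tau_N$ with the isomonodromic tau function of a $3\times3$ system and deduced closed formul\ae\ for all the $F_\bk$. These are alternating sums over $(n-1)!$ cyclic orders, and they do not show how large the numbers are.

For closed surfaces the size is known. Delecroix, Goujard, Zograf and Zorich \cite{DGZZ} conjectured that the normalized closed numbers forget their degrees in large genus, and Aggarwal \cite{Ag} proved this for $n=o(\sqrt g)$. Proofs based on determinantal formul\ae, for small $n$, are in \cite{GY,EGGGL}. Guo, Yang and Zagier \cite{GYZ} removed the restriction on $n$: for odd $k_i\ge5$ one has, uniformly,
\begin{equation}\label{closed}
F_\bk(0)\sim\frac{3^\chi\,\G(\chi)}{2^{g+1}\pi}.
\end{equation}
We are not aware of any such result for surfaces with boundary. The open problem also has a second large parameter, the number $b$. We treat first large $n$ and then large $b$.

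\subsection{Arbitrarily many marked points}

Let $p_j$ be the number of $i$ with $k_i=j$, and put
\begin{equation}
L:=\frac12\sum_{i:\,k_i\ne3}k_i,\qquad \eta:=\frac{(1+p_1)(1+p_1+p_2)}g .
\end{equation}
Thus $p_1$ and $p_2$ count the interior and the boundary points without descendants. If $p_1+p_2\le\sqrt g$, then $L\asymp g$.

\begin{theorem}\label{thm1}
Fix $N_0>0$. As $g\to\infty$, uniformly for complex $|N|\le N_0$, for all $n$, and for all $\bk$ with $p_1+p_2\le\sqrt g$,
\begin{equation}\label{main1}
F_\bk(N)=\frac{3^\chi\,\G(\chi)}{\sqrt{\pi L}}\left[\frac{L^N}{\G(N)}-(-1)^g\frac{L^{-N}}{\G(-N)}+O\big(\eta\,L^{|\Re N|}\big)\right].
\end{equation}
\end{theorem}

Comparison with \eqref{closed} shows that open numbers exceed closed ones by a factor of exponential order $2^g$. Taking $N=1$ gives a statement about the original geometric numbers.

\begin{corollary}\label{corPST}
Let $\langle\tau_{a_1}\cdots\tau_{a_l}\sigma^m\rangle^o_g$ be the open intersection numbers of \cite{PST,Te}, with $2\sum a_i=3g-3+m+2l$. If $m+\#\{i:a_i=0\}=o(\sqrt g)$, then, uniformly in $l$ and in the $a_i$,
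\begin{equation}
\langle\tau_{a_1}\cdots\tau_{a_l}\sigma^m\rangle^o_g\sim\frac{3^{g-1+l+m}\,(g-2+l+m)!}{2^m\prod_i(2a_i+1)!!}\sqrt{\frac L\pi},\qquad L=m+\sum_{a_i\ne1}\big(a_i+\tfrac12\big).
\end{equation}
\end{corollary}

Because $N$ is complex in Theorem \ref{thm1}, the topological types can be separated.

\begin{corollary}\label{corb}
Fix $C_0>0$. For $p_1+p_2\le\sqrt g$, $1\le b\le C_0\log g$ and $b\equiv g+1\pmod 2$,
\begin{equation}\label{fixedb}
F_\bk^{[b]}=\frac{2\cdot3^\chi\,\G(\chi)}{\sqrt{\pi L}}\,\frac{(\log L)^{b-1}}{(b-1)!\;\G\big(1+\frac{b-1}{\log L}\big)}\Big(1+O\Big(\eta+\frac1{\log g}\Big)\Big).
\end{equation}
If $N>0$ is fixed and $p_1+p_2=o(\sqrt g)$, then under the weights $F^{[b]}_\bk N^b/F_\bk(N)$ the number $b$ is asymptotically normal, with mean and variance $N\log g$.
\end{corollary}

\subsection{Arbitrarily many boundary components}

For $0<w<1$ put
\begin{equation}
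\ell(w):=\log\frac{1+w}{1-w},\qquad\nu(w):=\frac{3(1-w^2)\,\ell(w)}{2w(3+w^2)},\qquad\theta_\pm(w):=\frac{2(1\pm w)}{3+w^2}.
\end{equation}
The function $\nu$ decreases from $1$ to $0$ (Appendix \ref{appA}). For $k\ge1$ define
\begin{equation}\label{defphi}
\phi_k(w):=\Big(\frac k2-m\Big)\binom{k/2}m\int_{\theta_-(w)}^{\theta_+(w)}\theta^m(1-\theta)^{\frac k2-m-1}\dd\theta,\qquad m=\lfloor k/3\rfloor .
\end{equation}
This is the mass that a beta distribution gives to $(\theta_-,\theta_+)$. As $w$ goes from $0$ to $1$, the interval grows from the point $2/3$ to all of $(0,1)$. As $k\to\infty$, the distribution concentrates at $2/3$. Hence, for any $w_0>0$, the functions $\phi_k$ are bounded below on $[w_0,1)$ uniformly in $k$, and they tend uniformly to $1$ there.

\begin{theorem}\label{thm2}
Fix $n\ge1$ and $\epsilon>0$. Let $g\to\infty$ and $b/\log g\to\infty$, with $b\le(1-\epsilon)g$ and $b\equiv g+1\pmod 2$. Define $w\in(0,1)$ by $\nu(w)=b/\chi$. Then, uniformly in $k_1,\dots,k_n\ge1$,
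\begin{equation}\label{main2}
F_\bk^{[b]}\sim\frac{3^\chi\,\G(\chi)}{\pi\,b!}\,\frac{\ell(w)^b}{\phi_3(w)^{\chi+1}}\sqrt{\frac{\nu(w)}{-w\,\nu'(w)}}\;\prod_{i=1}^n\phi_{k_i}(w).
\end{equation}
\end{theorem}

For fixed $n$, formul\ae\ \eqref{fixedb} and \eqref{main2} together cover the whole range $1\le b\le(1-\epsilon)g$.

\begin{example}
The first factors are
\[
\phi_1=\phi_3=\frac{2w}{\sqrt{3+w^2}},\qquad\phi_2=\frac{4w}{3+w^2},\qquad\phi_4=\frac{16w}{(3+w^2)^2}.
\]
If $b=o(g)$, then $w\to1$, every $\phi_k$ tends to $1$, and the degrees are forgotten. If $b/g$ has a positive limit, every bounded $k_i$ leaves a factor smaller than $1$.
\end{example}

\begin{remark}
Three regimes are not covered: $h=o(b)$; more than $\sqrt g$ insertions with $k_i\le2$; and $n$ and $b/\log g$ both unbounded.
\end{remark}

\paragraph{Organization of the paper.}
Section \ref{sec2} recalls what we need from \cite{BR}. Section \ref{sec3} turns the tau function into a finite sum of absolutely convergent integrals for each correlator, using the standard formalism of \cite{IIKS,Be}. Theorem \ref{thm1} and its corollaries are proved in Section \ref{sec4}. The principle that Stokes multipliers govern the large genus is the one used in \cite{EGGGL}; the new point is an estimate uniform in $n$. Theorem \ref{thm2} is proved in Section \ref{sec5}. There we borrow from \cite{GY} the idea of isolating one large coefficient in the cyclic formula, but in our regime the other coefficients survive and resum to a spectral curve. Appendix \ref{appA} contains a saddle point estimate and Appendix \ref{appB} a numerical comparison.

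\section{The isomonodromic system}\label{sec2}

\subsection{The bare system and the correlation functions}

Set $x=z^2$ and $\zeta=z^3/3$. In Sections \ref{sec2}--\ref{sec4} a prime denotes $\partial_x$, except in the name of a second point $x'$. Let $\varphi_p$ and $\psi_p$ be the formal saddle point expansions at $y=z$ of $\int y^p\e^{y^3/6-xy/2}\dd y$ and $\int y^p\e^{-y^3/6+xy/2}\dd y$. We normalize them by
\[
\varphi_p=z^{p-\frac12}\e^{-\zeta}(1+O(z^{-3})),\qquad\psi_p=z^{p-\frac12}\e^{\zeta}(1+O(z^{-3})).
\]
Differentiation and integration by parts give
\[
2\varphi_p'=-\varphi_{p+1},\quad\varphi_{p+2}=x\varphi_p-2p\varphi_{p-1},\qquad2\psi_p'=\psi_{p+1},\quad\psi_{p+2}=x\psi_p+2p\psi_{p-1}.
\]
Put $\vec\varphi=(\varphi_{N-1},\varphi_N,\varphi_{N+1})^\top$, $\vec\psi=(\psi_{-N-1},\psi_{-N},\psi_{1-N})^\top$ and
\[
A=\begin{bmatrix}0&1&0\\0&0&1\\-2N&x&0\end{bmatrix},\qquad B=\begin{bmatrix}-2N&0&0\\0&0&1\\0&1&0\end{bmatrix}.
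\]
Then
\begin{equation}\label{Bphi}
B\vec\varphi=(\varphi_{N+2}-x\varphi_N,\ \varphi_{N+1},\ \varphi_N)^\top,\qquad B\vec\psi=(\psi_{2-N}-x\psi_{-N},\ \psi_{1-N},\ \psi_{-N})^\top .
\end{equation}
The column $\vec\varphi$ solves the bare system
\begin{equation}\label{bare}
2\Psi'=-A\Psi,
\end{equation}
the row $\vec\psi^\top B$ solves its adjoint, and $\vec\psi^\top B\vec\varphi=2$. A formal fundamental solution is
\begin{equation}\label{formal}
\widehat\Psi=z^D\,Y(\zeta)\,\zeta^\Delta\e^\Theta,\qquad Y=Y_0+O(\zeta^{-1}),\qquad Y_0=\begin{bmatrix}1&1&1\\1&0&-1\\1&0&1\end{bmatrix},
\end{equation}
where $D=\diag(0,1,2)$, $\Delta=\diag(\frac N3-\frac12,-\frac{2N}3,\frac N3-\frac12)$ and $\Theta=\diag(-\zeta,0,\zeta)$. The coefficients of $Y$ are polynomials in $N$. With $E_{\alpha\beta}$ the elementary matrices, put
\[
M(z):=\widehat\Psi E_{11}\widehat\Psi^{-1}=\tfrac12\vec\varphi\,\vec\psi^\top B,\qquad\Xi:=\sum_{k\ge1}T_k\diag\big(z^k,0,(-z)^k\big).
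\]

\begin{proposition}[{\cite[Thm.~1.6, Prop.~1.8 and \S3]{BR}}]\label{propBR}\
\begin{enumerate}
\item[(a)] Let $R=1+O(x^{-1})$ be a series in $x^{-1}$ with coefficients formal in $\T$ and $R|_{\T=0}=1$. Put $\Psi_\T=R\,\widehat\Psi\,\e^\Xi$, and suppose that no $(\partial_{T_k}\Psi_\T)\Psi_\T^{-1}$ contains negative powers of $x$. Then
\begin{equation}\label{JMU}
\partial_{T_k}\log\tau_N=[x^{-1}]\Tr\big(\Psi_\T^{-1}\Psi_\T'\,\partial_{T_k}\Xi\big).
\end{equation}
\item[(b)] For $n\ge2$, with the sum taken over the $(n-1)!$ cyclic orders,
\begin{equation}\label{npoint}
\sum_\bk\frac{F_\bk}{z_1^{k_1}\cdots z_n^{k_n}}=-\prod_{i=1}^n2x_i\,\sum_\sigma\frac{\Tr M(z_{\sigma_1})\cdots M(z_{\sigma_n})}{(x_{\sigma_1}-x_{\sigma_2})\cdots(x_{\sigma_n}-x_{\sigma_1})}-\frac{\delta_{n,2}\,z_1z_2}{(z_1-z_2)^2}.
\end{equation}
\item[(c)] The dilaton equation $F_{3,\bk}=(\sum k_j)F_\bk$ holds. So does the string equation
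\[
F_{1,\bk}=\sum_{j:\,k_j\ge3}k_jF_{k_1,\dots,k_j-2,\dots,k_n},
\]
except for $\bk=(2)$ and $\bk=(1,1)$.
\end{enumerate}
\end{proposition}

The spectral variable $\lambda$ of \cite{BR} is related to ours by $z=-2^{1/3}\lambda^{1/2}$, and their times are $(-1)^k2^{k/3}T_k$. Part (a) is the Jimbo--Miwa--Ueno formula \cite{JMU} read as an identity of formal series. Its hypothesis determines $R$ uniquely, and (b) is obtained in \cite{BR} by differentiating it. All these identities are polynomial in $N$, so they hold for complex $N$.

\subsection{Products of formal solutions}

\begin{lemma}\label{lemprod}
For integers $\alpha,\beta$ and $e=\alpha+\beta$,
\[
\varphi_{N+\alpha}\,\psi_{-N+\beta}=\sum_{j\ge d\ge0}m_{\alpha\beta}(j,d)\,N^dz^{e-1-3j},
\]
where, with $(\cdot)_j$ the rising factorial,
\begin{equation}\label{defm}
m_{\alpha\beta}(j,d)=\frac1{d!}\Big(\frac{j+1-e}2\Big)_j\,[w^j]\,\ell(w)^d(1+w)^\alpha(1-w)^\beta\Big(1+\frac{w^2}3\Big)^{\frac{j-1-e}2}.
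\end{equation}
\end{lemma}

\begin{proof}
The product is the saddle point expansion of a double integral in $(u,v)$ at $u=v=z$. In the coordinates $s=(u-v)/2$ and $X=(u^2+uv+v^2)/3$ the phase is $s(X-x)$, and the amplitude is $2u^{N+\alpha}v^{-N+\beta}/(u+v)$. By homogeneity the amplitude equals $\sum_ja_js^jX^{(e-1-j)/2}$. For a bilinear phase the expansion is
\[
\sum_ja_j(-\partial_x)^jx^{\frac{e-1-j}2}=\sum_ja_j\Big(\frac{j+1-e}2\Big)_jz^{e-1-3j}.
\]
To compute $a_j$ as a residue in $s$, parametrize $X=1$ by $u,v=(1\pm w)(1+w^2/3)^{-1/2}$. Then $s=w(1+w^2/3)^{-1/2}$ and $\dd s=(1+w^2/3)^{-3/2}\dd w$, so
\[
a_j=[w^j]\,\e^{N\ell(w)}(1+w)^\alpha(1-w)^\beta(1+w^2/3)^{(j-1-e)/2}.\qedhere
\]
\end{proof}

For $n=2$, the coefficient of $z_2^{-1}$ in \eqref{npoint} gives $\sum_kF_{1,k}z^{-k}=x\varphi_N\psi_{-N}-z$. With the string equation we obtain
\begin{equation}\label{onepoint}
F_{3\chi}(N)=\frac{\G(\frac{3\chi}2+1)}{2\,\G(\frac\chi2+1)}\,[w^{\chi+1}]\Big(1+\frac{w^2}3\Big)^{\chi/2}\Big(\frac{1+w}{1-w}\Big)^N.
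\end{equation}
This is the one--point function of \cite{BH,BR}, written in the manner of Harer and Zagier. By Stirling's formula,
\begin{equation}\label{stirling}
\frac{\G(\frac{3\chi}2+1)}{\G(\frac\chi2+1)}\sim\sqrt{\frac{3\chi}{2\pi}}\,\Big(\frac{3\sqrt3}2\Big)^\chi\G(\chi).
\end{equation}

\section{A convergent formula for the correlators}\label{sec3}

In this section and the next, $C$ and $c$ denote positive constants that depend only on $N_0$.

\subsection{Stokes phenomenon for the bare system}

The Stokes rays of \eqref{bare} are the three rays $x^3\in\mathbb R_+$. On each of them we take the branch of $z$ with $\zeta>0$. By the general theory \cite{Was,BJL}, the canonical solutions on the two sides of a ray are asymptotic to $\widehat\Psi$ in sectors that contain the ray, and they differ by an upper unipotent matrix. They are holomorphic in $N$, and the asymptotics is locally uniform in $N$.

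Factor each Stokes matrix into three elementary matrices. Split the ray accordingly into the three curves
\begin{equation}\label{curves}
\zeta=\sigma+\frac{\ii j\sigma}{1+\sigma},\qquad\sigma\ge0,\quad j=-1,0,1.
\end{equation}
These stay at a bounded distance from the ray in the variable $\zeta$, so the splitting costs no exponential decay. Let $\Sigma$ be the union of the nine curves, oriented outwards.

We obtain a solution $\Psi\sim\widehat\Psi$ on $\mathbb C\setminus\Sigma$ whose restriction to each component extends to an entire function. Each curve has a \emph{type} $(\alpha,\beta)$, $1\le\alpha<\beta\le3$, and on it
\[
\Psi_+=\Psi_-(1+sE_{\alpha\beta}),
\]
where $s$ is an entire function of $N$. Passing from one ray to the next changes the branch of $z$. This only permutes and rescales the columns of $\Psi$, and it affects none of the quantities below.

On a curve of type $(\alpha,\beta)$ let $\bp$ be the column $\alpha$ of $\Psi$, and let $\bq^\top$ be the row $\beta$ of $\Psi^{-1}$. Both have the same boundary values from the two sides, and $\bq^\top\bp=0$. Define the kernel
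\[
K(x,x'):=\frac{\bq(x)^\top\bp(x')}{x-x'},\qquad x,x'\in\Sigma .
\]

Let $\omega=\e^{2\pi\ii/3}$. The system \eqref{bare} and the solution \eqref{formal} are invariant under $\Psi(z)\mapsto\omega^{-D}\Psi(\omega z)$. Hence $s$ depends only on the type, and the substitution $(z,z')\mapsto(\omega z,\omega z')$ multiplies $K$ by $\omega^{-2}$.

\begin{lemma}\label{lemK}\
\begin{enumerate}
\item[(a)] If $x$ has type $(\alpha,\beta)$ and $x'$ has type $(\alpha',\beta')$, then
\[
|K(x,x')|\le C\,\frac{(1+|z|)^C(1+|z'|)^C}{|x|+|x'|}\,\big|\e^{\Theta_{\alpha'}(x')-\Theta_\beta(x)}\big|.
\]
\item[(b)] Take the upper sign on curves of type $(1,2)$ and the lower sign on curves of type $(2,3)$. Then
\[
\bp\,\bq^\top\sim x\,\zeta^{\pm N-\frac12}\e^{-\zeta}\sum_{i\ge0}C^\pm_iz^{-i},\qquad xK(x,x)=\zeta^{\pm N-\frac12}\e^{-\zeta}\big(c^\pm+O(\zeta^{-1})\big).
\]
The matrices $C_i^\pm$ and the numbers $c^\pm$ are entire in $N$ and are the same for the three rays.
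\end{enumerate}
\end{lemma}

\begin{proof}
(a) By \eqref{formal}, the vectors $\bp\,\e^{-\Theta_\alpha}$ and $\bq\,\e^{\Theta_\beta}$ grow at most polynomially, and so does $\bp'\e^{-\Theta_\alpha}$. On distinct curves, \eqref{curves} gives
\[
|x-x'|\ge\frac{c\,(|x|+|x'|)}{1+|\zeta|+|\zeta'|}.
\]
The same holds on a single curve when $|\sigma-\sigma'|\ge1$. When $|\sigma-\sigma'|<1$, use $\bq(x)^\top\bp(x)=0$ and the mean value inequality.

(b) For type $(1,2)$ we have $\Delta_1-\Delta_2=N-\frac12$, and conjugation by $z^D$ costs at most a factor $z^2$. For type $(2,3)$ we have $\Delta_2-\Delta_3=-N+\frac12$. Here the second column of $Y_0$ is $(1,0,0)^\top$ and $(Y_0^{-1})_{31}=0$, so the conjugation produces a factor $O(z^{-1})=O(x/\zeta)$. This proves the first expansion.

Next, $K(x,x)=-(\Psi^{-1}\Psi')_{\beta\alpha}$. Therefore
\[
xK(x,x)=-\zeta^{\Delta_\alpha-\Delta_\beta}\e^{-\zeta}\big(\tfrac12(Y_0^{-1}DY_0)_{\beta\alpha}+c'\zeta^{-1}+O(\zeta^{-2})\big)
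\]
for some $c'$, and $(Y_0^{-1}DY_0)_{32}=0$.
\end{proof}

\subsection{Dressing and the tau function}

On a curve of type $(\alpha,\beta)$ put $\delta_k:=\partial_{T_k}(\Xi_\alpha-\Xi_\beta)$. Thus $\delta_k$ equals $z^k$, $-(-z)^k$ and $z^k-(-z)^k$ for the types $(1,2)$, $(2,3)$ and $(1,3)$ respectively. For $I\subset\{1,\dots,n\}$ write
\[
\delta_I=\prod_{i\in I}\delta_{k_i},\qquad k_I=\sum_{i\in I}k_i.
\]

\begin{proposition}\label{propformula}
For all $\bk$ and all complex $N$,
\begin{equation}\label{exact}
F_\bk=-\sum_{(I_1,\dots,I_m)}\int_{\Sigma^m}\prod_{j=1}^mK(x_j,x_{j+1})\,\delta_{I_j}(x_j)\,\frac{s(x_j)\,\dd x_j}{2\pi\ii},\qquad x_{m+1}=x_1 .
\end{equation}
The sum runs over cyclically ordered partitions of $\{1,\dots,n\}$ into nonempty blocks, and the integrals converge absolutely.
\end{proposition}

\begin{proof}
Let $\mu:=\frac s{2\pi\ii}\big(\e^{\sum T_k\delta_k}-1\big)$. We work with formal series in $\T$, so each statement below concerns one Taylor coefficient at a time. Every coefficient of $\mu$ is a polynomial in $z$ that vanishes at $z=0$. By Lemma \ref{lemK}(a), all iterated integrals of $\mu K$ converge absolutely. Define
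\[
P:=\sum_{m\ge0}\bp\,(\mu K)^m,\qquad R(x):=1+\int_\Sigma\frac{P(x')\,\bq(x')^\top\mu(x')}{x'-x}\,\dd x',
\]
where the kernel $K$ acts from the right.

The density $P\bq^\top\mu$ is $O(z)$ at the origin and exponentially small at infinity. It is analytic near each open curve, so the curves can be shifted slightly. It follows that $R$ and $zR'$ are bounded near the origin, and that $R\sim1+\sum_jR_jx^{-j}$ uniformly at infinity. Moreover $R_\pm\bp=P$, whence
\[
R_+=R_-(1+2\pi\ii\,\mu\,\bp\,\bq^\top).
\]
This jump says exactly that $\Psi_\T:=R\,\Psi\,\e^\Xi$ has the same constant jumps as $\Psi$. So $(\partial_{T_k}\Psi_\T)\Psi_\T^{-1}$ is a polynomial in $x$ by Liouville's theorem, and \eqref{JMU} applies.

Let $X=\Psi_\T^{-1}\Psi_\T'$ and $f=\Tr(X\,\partial_{T_k}\Xi)$. The function $f$ is bounded near the origin and grows polynomially. Across a curve, $X$ is conjugated by $1+sE_{\alpha\beta}$. Hence
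\[
f_+-f_-=-s\,\delta_kX_{\beta\alpha}=2\pi\ii\,(\partial_{T_k}\mu)\,K_\T(x,x),
\]
where
\[
K_\T(x,x'):=\frac{\bq(x)^\top R(x)^{-1}R(x')\,\bp(x')}{x-x'}=\sum_{m\ge0}\big(K(\mu K)^m\big)(x,x').
\]
The last equality is the resolvent formula of \cite{IIKS}. It follows from $\bq^\top R^{-1}=\sum_m(K\mu)^m\bq^\top$ by writing $x-x'$ as a telescoping sum.

Thus $f$ differs by a polynomial from the Cauchy transform of its jump. Extracting the coefficient of $x^{-1}$ gives
\[
\partial_{T_k}\log\tau_N=-\int_\Sigma(\partial_{T_k}\mu)\,K_\T(x,x)\,\dd x=-\partial_{T_k}\sum_{m\ge1}\frac1m\Tr(\mu K)^m .
\]
Differentiating at $\T=0$ gives \eqref{exact}.
\end{proof}

\section{Many marked points: proof of Theorem \ref{thm1}}\label{sec4}

\subsection{Primitive correlators}

Call $\bk$ \emph{primitive} if $p_1=p_3=0$. In that case $L=3\chi/2$ and $n\le3\chi/2$. We assume $p_2\le\sqrt g$ and measure errors against
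\[
\mathcal E:=3^\chi\,\G(\chi)\,\chi^{|\Re N|-\frac12}.
\]

We start with a rough bound. Apply Lemma \ref{lemK}(a) together with $|x|+|x'|\ge|xx'|^{1/2}$. This bounds each term of \eqref{exact} by a product of one--dimensional integrals, one for each block. On \eqref{curves} we have $|\zeta|\le1+\sigma$. So a block $I$ with $t=k_I/3\ge\frac23$ contributes at most
\begin{equation}\label{block}
C\,3^t\,\G(t+C).
\end{equation}
On curves of type $(1,3)$ there is a further factor $2^{-2t/5}$. Indeed, there the exponential is $\e^{-2\zeta}$ and $|\delta_I|\le2^{|I|}|z|^{k_I}$. Moreover $\delta_I=0$ unless all $k_i$ with $i\in I$ are odd, hence at least $5$, so that $|I|\le3t/5$.

In each term of \eqref{exact} we number the blocks so that $k_{I_1}$ is maximal, and we let $J$ be the complement of $I_1$. Fix a large constant $Z$, to be chosen below. We distinguish the cases $J=\emptyset$, $0<k_J\le3Z$ and $k_J>3Z$.

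\subsubsection{The term with one block}

Here $\delta_{I_1}=(3\zeta)^\chi$ on curves of type $(1,2)$. On curves of type $(2,3)$ it equals $(-1)^{n+\chi}(3\zeta)^\chi=-(-1)^g(3\zeta)^\chi$. By Lemma \ref{lemK}(b), this term equals
\begin{equation}\label{oneblock}
3^\chi\Big[\gamma_+\G\big(\chi+N-\tfrac12\big)-(-1)^g\gamma_-\G\big(\chi-N-\tfrac12\big)\Big]+O(\mathcal E/\chi),
\end{equation}
where $\gamma_\pm$ are entire functions of $N$ that do not depend on $\bk$.

To find them take $n=1$, so that \eqref{oneblock} is the whole correlator. Let $N>0$ and let $\chi$ be even. The coefficient in \eqref{onepoint} is
\[
\sum_r\binom{\chi/2}r3^{-r}e_{\chi+1-2r},\qquad e_l:=[w^l]\,\e^{N\ell(w)}\sim\frac{2^Nl^{N-1}}{\G(N)}.
\]
The binomial weights concentrate at $r=\chi/8$. The sum is therefore asymptotic to $(4/3)^{\chi/2}\,2^N(3\chi/4)^{N-1}/\G(N)$. With \eqref{stirling} this gives
\[
\gamma_+(N)=\sqrt{\frac2{3\pi}}\,\frac{(3/2)^N}{\G(N)},
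\]
first for $N>0$ and then for all $N$ by analyticity. Since $F_{3\chi}$ is odd in $N$ for even $\chi$, we also get $\gamma_-(N)=\gamma_+(-N)$. Thus \eqref{oneblock} is the main term of \eqref{main1}, up to $O(\mathcal E/\chi)$.

\subsubsection{Terms with $0<k_J\le3Z$}

The number of these terms is polynomial in $\chi$. So the part where $x_1$ has type $(1,3)$ is exponentially small compared with $\mathcal E$. For the other two types, a term equals
\[
\pm\int z^{3\chi-k_J}\,U(z)\,\frac{s\,\dd x}{2\pi\ii\,x},
\]
where
\[
U(z):=x\int_{\Sigma^{m-1}}K(x,x_2)K(x_2,x_3)\cdots K(x_m,x)\prod_{j=2}^m\delta_{I_j}(x_j)\frac{s(x_j)\,\dd x_j}{2\pi\ii}.
\]
Only finitely many functions $U$ occur, and they are bounded near $z=0$.

As $x\to\infty$, the region where $|x_2|$ or $|x_m|$ exceeds $|x|/2$ contributes $O(\e^{-(1+c)|\zeta|})$, by Lemma \ref{lemK}(a). In the remaining region we expand $(x-x_2)^{-1}(x_m-x)^{-1}$ in powers of $1/x$. This gives
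\[
U=x^{-1}\Tr\big[\bp\,\bq^\top\big(U_0+U_1x^{-1}+O(x^{-2})\big)\big]
\]
with constant matrices $U_0,U_1$. By Lemma \ref{lemK}(b),
\[
U(z)=\zeta^{\pm N-\frac12}\e^{-\zeta}\big(a_0+a_1z^{-1}+a_2z^{-2}+O(z^{-3})\big),
\]
with the same $a_i$ on the three rays.

Rotating all the variables shows that $U(\omega z)=\omega^{k_J}U(z)$. Hence $a_i=0$ unless $3$ divides $i+k_J$, and the term is
\[
O\big(\mathcal E\,\chi^{-\lceil k_J/3\rceil}\big).
\]

Suppose that $J$ contains $a$ indices with $k_i=2$ and $a'$ other indices. There are at most $p_2^an^{a'}$ such sets, and $k_J\ge2a+4a'$. Their total contribution is therefore
\[
O\big(\mathcal E\,p_2^a\,\chi^{-\lceil(2a+a')/3\rceil}\big).
\]
For $a=0$ this is $O(\mathcal E/\chi)$. For $a\ge1$ it is $O(\mathcal E\,p_2/\chi)$, because $p_2\le\sqrt\chi$ and $\frac{a-1}2-\lceil\frac{2a}3\rceil\le-1$.

\subsubsection{Terms with $k_J>3Z$}

Put $t_j=k_{I_j}/3$ and $\pi_j=t_j/\chi$. Then $\sum_j\pi_j=1$, and $\pi_j\le\frac12$ for $j\ge2$. Let $j(i)$ be the block that contains $i$. By \eqref{block} and Stirling's formula, a term divided by $3^\chi\G(\chi)$ is at most
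\[
\chi^C\prod_{j\ge2}C(1+t_j)^C\,\prod_{j}\pi_j^{t_j}=\chi^C\prod_{j\ge2}C(1+t_j)^C\,\prod_j\pi_j^{t_j/4}\,\prod_{i=1}^n\pi_{j(i)}^{k_i/4}.
\]

Fix $t_1,\dots,t_m$ and sum the last product over all maps $i\mapsto j(i)$. An index with $k_i\ge4$ contributes $\sum_j\pi_j^{k_i/4}\le1$. The indices with $k_i=2$ together contribute
\[
\Big(\sum_j\pi_j^{1/2}\Big)^{p_2}\le\exp\Big(p_2\sum_{j\ge2}\sqrt{t_j/\chi}\Big)\le\prod_{j\ge2}\e^{\sqrt{t_j}}.
\]
This is the step that absorbs the factorially large number of partitions. The total, divided by $3^\chi\G(\chi)$, is now at most
\[
\chi^C\sum_{m\ge2}\ \sum_{t_2+\dots+t_m>Z}\ \prod_{j\ge2}a(t_j),\qquad a(t):=C\e^{C\sqrt t}\,(t/\chi)^{t/4},
\]
where $t_j\in\frac13\mathbb Z$ and $\frac23\le t_j\le\chi/2$. Here $C$ does not depend on $Z$.

In this range $a(t)\le C_Z\,\chi^{-\min(t,Z)/4}\,2^{-t/8}$. Since $\sum_{j\ge2}\min(t_j,Z)\ge Z$, we get
\[
\prod_{j\ge2}a(t_j)\le\chi^{-Z/8}\prod_{j\ge2}C_Z\,\chi^{-1/12}\,2^{-t_j/8}.
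\]
For large $\chi$, the last product has a bounded sum over all $m$ and all $t_j$. So the total is $O(\chi^{C-Z/8})\,3^\chi\G(\chi)$. This is $O(\mathcal E/\chi)$ once $Z$ is large enough.

Adding the three cases proves \eqref{main1} for primitive $\bk$, with $\eta=(1+p_2)/g$.

\subsection{The String and Dilaton equations}

Put $\widehat F_\bk=F_\bk/(3^\chi\G(\chi))$. By the dilaton equation, deleting an entry equal to $3$ changes none of $\widehat F_\bk$, $g$, $L$.

Suppose then that $p_3=0$ and $p_1>0$. The string equation gives
\[
\widehat F_\bk=\sum_{j:\,k_j\ge4}\frac{k_j}{3\chi-3}\,\widehat F_{\bk^{(j)}},
\]
where $\bk^{(j)}$ is obtained by deleting one entry equal to $1$ and lowering $k_j$ by $2$. The weights add up to
\[
\frac{3\chi-p_1-2p_2}{3\chi-3}=1+O\Big(\frac{p_1+p_2}g\Big).
\]
This step preserves $g$ and lowers $p_1$ by one. It does not increase $p_1+p_2$, and it changes $L$ by at most $3$.

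After $p_1$ steps, deleting any entry $3$ that appears, we arrive at
\begin{equation}\label{reduction}
\widehat F_\bk=\sum_{\bk'}a_{\bk'}\widehat F_{\bk'},\qquad a_{\bk'}\ge0,\qquad\sum a_{\bk'}=1+O(\eta).
\end{equation}
The weights do not depend on $N$. Each $\bk'$ is primitive of genus $g$, with $p_2'\le p_1+p_2$ and $L'=L+O(p_1)$. Inserting the primitive case into \eqref{reduction} proves Theorem \ref{thm1}.\qed

\subsection{Proof of the corollaries}

Let $\bk$ consist of the numbers $2a_i+1$ and of $m$ entries equal to $2$. By \cite{BT,Bu,Al1},
\[
2^m\prod_i(2a_i+1)!!\;\langle\tau_{a_1}\cdots\tau_{a_l}\sigma^m\rangle_g^o=F_\bk(1)-F_\bk(0).
\]
Theorem \ref{thm1} at $N=1$ and at $N=0$ gives Corollary \ref{corPST}.

By \eqref{reduction}, it is enough to prove \eqref{fixedb} for primitive $\bk$. In that case $\eta=O(g^{-1/2})$. The two main terms of \eqref{main1} have the same coefficient of $N^b$. By the standard estimate \cite[\S II.6.1]{Ten}, this coefficient is
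\[
[N^{b-1}]\frac{L^N}{\G(1+N)}=\frac{(\log L)^{b-1}}{(b-1)!}\Big(\frac1{\G(1+\frac{b-1}{\log L})}+O\Big(\frac1{\log L}\Big)\Big).
\]
Cauchy's inequality on $|N|=b/\log L$ bounds the coefficient of the error term by $C\eta\sqrt b\,(\log L)^b/b!$, which is negligible.

For the last assertion of Corollary \ref{corb}, apply Cauchy's inequality on the circle of radius $2N$. It shows that the weights with $b>C_0\log g$ have total absolute value $O(L^N2^{-C_0\log g})$, which tends to $0$ for large $C_0$. The other weights with $b\geq 1$ are given by \eqref{fixedb}, and the weight of $b=0$ is $O(L^{-N})$. So the weights are Poisson weights of parameter $N\log L$, restricted to one parity and multiplied by a bounded, slowly varying factor. The central limit theorem follows.\qed

\section{Many boundary components: proof of Theorem \ref{thm2}}\label{sec5}

Constants now depend on $n$ and $\epsilon$. We write $w_*$ for the solution of $\nu(w_*)=b/\chi$, and we put $\ell_*=\ell(w_*)$. Then $w_*\ge w_0$, where $\nu(w_0)=1-\epsilon$. The hypothesis $b/\log g\to\infty$ forces $\chi(1-w_*)\to\infty$.

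Let $\mathcal G$ be the right side of \eqref{main2} without the product $\prod\phi_{k_i}$. In the notation of Lemma \ref{lemsaddle}, formula \eqref{stirling} gives
\begin{equation}\label{Gsaddle}
\mathcal G\sim\frac{\G(\frac{3\chi}2+1)}{\G(\frac\chi2+1)}\,\frac{G(w_*)}{b!\,w_*\sqrt{2\pi V}}.
\end{equation}
For $n=1$, the theorem follows from \eqref{onepoint} and Lemma \ref{lemsaddle}, since the saddles $\pm w_*$ contribute equally. From now on let $n\ge2$ and $k_1=\max k_i$.

Put $\rho(r):=3/\phi_3(r)=3\sqrt{3+r^2}/(2r)$ and
\begin{equation}
N_*:=\frac b{\ell_*},\qquad z_*:=\big(\chi\rho(w_*)\big)^{1/3},\qquad u:=z_*\frac{1+w_*}{\sqrt{3+w_*^2}},\qquad v:=z_*\frac{1-w_*}{\sqrt{3+w_*^2}}.
\end{equation}
The equation for $w_*$ is equivalent to $2N_*=uv(u+v)$. Since $u^2+uv+v^2=z_*^2$, it says that $u$ and $v$ are two points over $x_*=z_*^2$ on the spectral curve
\[
x=\mathsf x(y):=y^2+\frac{2N_*}y .
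\]

\subsection{An expansion with bounded weights}

We adjoin an insertion $k_0=3$; its role is to keep the weights in \eqref{expansion} bounded. Let $\Pi_l=\vec\varphi(z_l)\vec\psi(z_l)^\top$. By the dilaton equation and \eqref{npoint}, the number $3\chi F_\bk$ is the constant term of
\begin{equation}\label{chain}
-\prod_{l=0}^nz_l^{k_l+2}\,\sum_\sigma\frac{\Tr\big[(B\Pi_1B)(\Pi_{\sigma_1}B)\cdots(\Pi_{\sigma_{n-1}}B)\,\Pi_{\sigma_n}\big]}{(x_1-x_{\sigma_1})(x_{\sigma_1}-x_{\sigma_2})\cdots(x_{\sigma_n}-x_1)}.
\end{equation}
Here $\sigma$ runs over the orderings of $\{0,2,\dots,n\}$, and we expand in the region $|z_0|\gg|z_n|\gg\dots\gg|z_1|$.

By \eqref{Bphi}, the trace is a linear combination of products $\prod_l\varphi_{N+\alpha_l}\psi_{-N+\beta_l}(z_l)$ with $-1\le\alpha_l,\beta_l\le2$ and $\alpha_1,\beta_1\ge0$. The coefficient of such a product is a homogeneous polynomial in the $x_l$, independent of $N$, of degree $\sum_l(1-\alpha_l-\beta_l)$ in the $z_l$. Lemma \ref{lemprod} now gives
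\begin{equation}\label{expansion}
3\chi F_\bk^{[b]}=\sum_{\boldsymbol\alpha,\boldsymbol\beta,\mathbf j,\mathbf d}W(\boldsymbol\alpha,\boldsymbol\beta,\mathbf j)\prod_{l=0}^nm_{\alpha_l\beta_l}(j_l,d_l),\qquad\sum j_l=\chi+1,\quad\sum d_l=b,
\end{equation}
with integer weights $W$. They have two properties.

First, $|W|\le C$. The variable $z_0$ is outermost and $k_0=3$, so only boundedly many terms of the two geometric series that involve $x_0$ can contribute. Going around the cycle, the terms taken from all the other geometric series are then determined.

Second, $W=0$ unless $j_1\ge k_1/3\ge\chi/n$. This holds because $z_1$ is innermost, so that the geometric series contain only nonnegative powers of it.

We write $J=\sum_{l\ne1}j_l$ and $b'=\sum_{l\ne1}d_l$. Note that $b'\le J$.

\subsection{Estimates of the terms}

Cauchy's inequality in \eqref{defm} gives, for $w_0\le r<1$,
\begin{equation}\label{cauchy}
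|m_{\alpha\beta}(j,d)|\le C\,\frac{(1+j)^C}{(1-r)^2}\,\frac{j!}{d!}\,\rho(r)^j\ell(r)^d .
\end{equation}
Let $C_1$ be a large constant.

\paragraph{The range $J>C_1\log\chi$.}
Use \eqref{cauchy} with $r=w_*$ for every factor, together with $\prod_{l\ne1}j_l!/d_l!\le J!/b'!$. A term of \eqref{expansion} is then at most
\[
\chi^C\,\mathcal G\,\binom b{b'}\Big/\binom{\chi+1}J .
\]
We claim that this ratio of binomials is at most $C\e^{-c\min(J,j_1)}$. The constraints $b'\le J$ and $b-b'\le j_1$ are symmetric, so we may assume $J\le j_1$. If $b'\ge J/2$, then
\[
\binom b{b'}\le(1-\epsilon)^{b'}\binom{\chi+1}{b'}\le(1-\epsilon)^{J/2}\binom{\chi+1}J .
\]
If $b'<J/2$, then $\binom b{b'}\le\binom{\chi+1}{b'}\le C\e^{-cJ}\binom{\chi+1}J$. This proves the claim.

We have $j_1\ge\chi/n$, and the number of terms is polynomial in $\chi$. Hence this range contributes $o(\mathcal G)$ if $C_1$ is large.

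\paragraph{The range $J\le C_1\log\chi$.}
Now $b'\le b/2$ for large $g$. We write \eqref{defm} for the factor $l=1$ as an integral over $|w|=w_*$. With $e=\alpha_1+\beta_1$, Stirling's formula gives, uniformly in this range,
\[
\Big(\frac{j_1+1-e}2\Big)_{j_1}\sim\frac{\G(\frac{3\chi}2+1)}{\G(\frac\chi2+1)}\,\frac{3\chi}2\,3^{-e/2}\Big(\frac{3\sqrt3\,\chi}2\Big)^{-J}.
\]
Because $\alpha_1,\beta_1\ge0$, the factor $(1+w)^{\alpha_1}(1-w)^{\beta_1}$ is bounded. Using $b!/(b-b')!\le b^{b'}$, formula \eqref{Gsaddle} and Lemma \ref{lemsaddle}, we obtain
\begin{equation}\label{bigbound}
|m_{\alpha_1\beta_1}(j_1,d_1)|\le C\chi\,\mathcal G\,z_*^{-3J}N_*^{b'}.
\end{equation}
For fixed $J$, the two saddles $\pm w_*$ give more precisely
\begin{equation}\label{biglimit}
m_{\alpha_1\beta_1}(j_1,d_1)=\frac{3\chi}2\,\mathcal G\,z_*^{-3J}N_*^{b'}\left[\frac{u^{\alpha_1}v^{\beta_1}+(-1)^{n-1+J-b'}\,v^{\alpha_1}u^{\beta_1}}{z_*^{\,e}}+o(1)\right].
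\end{equation}
The sign comes from $\chi+1-b\equiv n-1\pmod2$.

For the other factors use \eqref{cauchy} with $r=w_0$. The function $\rho\ell$ is increasing, $\rho\ge3$, and $b/\chi\le1-\epsilon$. Therefore, for $d\le j\le C_1\log\chi$ and large $\chi$,
\begin{equation}\label{small}
|m_{\alpha\beta}(j,d)|\,N_*^dz_*^{-3j}\le C(1+j)^C\Big(\frac{Cj}\chi\Big)^{j-d}(1-\epsilon)^d\le C(1+j)^C(1-\epsilon)^j .
\end{equation}
For $d=j$ this bound holds for all $j$.

By \eqref{bigbound} and \eqref{small}, the terms of \eqref{expansion} divided by $\chi\mathcal G$ are dominated by a convergent series. By \eqref{small} again, the terms with $d_l<j_l$ for some $l\ne1$ tend to zero. In the remaining terms $b'=J$. So \eqref{biglimit} yields
\begin{equation}\label{limit}
F_\bk^{[b]}=\frac{\mathcal G}2\Big[\mathcal S(u,v)+(-1)^{n-1}\mathcal S(v,u)+o(1)\Big],
\end{equation}
where
\[
\mathcal S(u,v):=\sum_{\boldsymbol\alpha,\boldsymbol\beta,\mathbf j}W(\boldsymbol\alpha,\boldsymbol\beta,\mathbf j)\,\frac{u^{\alpha_1}v^{\beta_1}}{z_*^{\alpha_1+\beta_1}}\prod_{l\ne1}m_{\alpha_l\beta_l}(j_l,j_l)\Big(\frac{N_*}{z_*^3}\Big)^{j_l}.
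\]

\subsection{Conclusion of the proof}

We evaluate $\mathcal S$ exactly. Let $y=z+O(z^{-2})$ be the solution of $\mathsf x(y)=z^2$. By \eqref{defm} and Lagrange inversion,
\[
\sum_jm_{\alpha\beta}(j,j)N_*^jz^{e-1-3j}=\sum_j\frac{(-2N_*\partial_x)^j}{j!}\,x^{\frac{e-1-j}2}=\frac{2y^e}{\mathsf x'(y)}.
\]
Write $\vec y=(y^{-1},1,y)^\top$, and define $\vec u$ and $\vec v$ in the same way. In \eqref{chain} make the substitutions
\[
N=N_*,\qquad z_1=z_*,\qquad\Pi_1=\frac{\vec u\,\vec v^\top}{z_*},\qquad\Pi_l=\frac{2\,\vec y_l\,\vec y_l^\top}{\mathsf x'(y_l)}\quad(l\ne1).
\]
They are compatible with \eqref{Bphi}, because $B\vec y=(y^2-\mathsf x(y),y,1)^\top$. By the definition of $W$, the constant term in the variables $z_l$, $l\ne1$, then equals $z_*^{3\chi+3}\mathcal S(u,v)$.

Now $\vec y_1^\top B\,\vec y_2=(\mathsf x(y_1)-\mathsf x(y_2))/(y_1-y_2)$ for any two points $y_1,y_2$. Also $2z\,\dd z=\mathsf x'(y)\,\dd y$, which turns constant terms in $z_l$ into residues in $y_l$. Hence
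\[
\mathcal S(u,v)=-z_*^{k_1-3\chi-2}\,\Big[\prod_{l\ne1}y_l^{-1}\Big]\ \prod_{l\ne1}\mathsf x(y_l)^{k_l/2}\sum_\sigma\frac1{(v-y_{\sigma_1})(y_{\sigma_1}-y_{\sigma_2})\cdots(y_{\sigma_n}-u)}.
\]
Inserting the points one at a time, the sum over $\sigma$ telescopes to
\[
\frac1{v-u}\prod_{l\ne1}\Big(\frac1{y_l-u}-\frac1{y_l-v}\Big).
\]
The residue in $y_l$ is therefore $\Omega_{k_l}(u)-\Omega_{k_l}(v)$, where $\Omega_k$ is the polynomial part of $\mathsf x(y)^{k/2}$ at $y=\infty$.

For $y=u$ and $y=v$, the quantity $\theta=2N_*/(yx_*)$ equals $\theta_-(w_*)$ and $\theta_+(w_*)$ respectively, and
\[
\frac{\Omega_k(y)}{z_*^k}=\sum_{j\le k/3}\binom{k/2}j\theta^j(1-\theta)^{\frac k2-j}.
\]
The $\theta$--derivative of this sum is minus the integrand of \eqref{defphi}, prefactor included. Thus
\[
\Omega_k(u)-\Omega_k(v)=z_*^k\,\phi_k(w_*).
\]
Since $u-v=z_*\phi_3(w_*)$, the factor with $l=0$ cancels, and we find
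\[
\mathcal S(u,v)=(-1)^{n-1}\mathcal S(v,u)=\prod_{l=2}^n\phi_{k_l}(w_*).
\]
This product is bounded below, and $\phi_{k_1}(w_*)\to1$ because $k_1\to\infty$. So \eqref{limit} is equivalent to \eqref{main2}.\qed

\appendix

\section{Asymptotics}\label{appA}

A direct computation and the inequality $\ell(w)\ge2w$ give
\[
-\frac{w\,\nu'(w)}{\nu(w)}=\frac{1+w^2-2w/\ell(w)}{1-w^2}+\frac{2w^2}{3+w^2}>0 .
\]
Hence $\nu$ decreases from $\nu(0^+)=1$ to $\nu(1^-)=0$. In the setting of Section \ref{sec5}, put $\delta=1-w_*$ and
\[
G(w):=\Big(1+\frac{w^2}3\Big)^{\chi/2}w^{-\chi}\,\ell(w)^b .
\]
Then
\[
w\partial_w\log G=\frac{3\,(b/\nu(w)-\chi)}{3+w^2},
\]
so $w_*$ is a critical point of $G$. Moreover
\[
V:=(w\partial_w)^2\log G\,\big|_{w_*}=\frac{3\chi}{3+w_*^2}\cdot\frac{-w_*\nu'(w_*)}{\nu(w_*)}\asymp\frac\chi\delta,\qquad\frac b{\ell_*}\asymp\chi\delta\to\infty .
\]
The left half of the circle $|w|=w_*$ is reduced to the right half by $G(-w)=(-1)^{\chi+b}G(w)$.

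\begin{lemma}\label{lemsaddle}
Let $w=w_*\e^{\ii\theta}$. Then $\int_{-\pi/2}^{\pi/2}|\ell(w)/\ell_*|^{b/2}\dd\theta\le CV^{-1/2}$. For fixed $d\ge0$ and a fixed function $a$ continuous on $w_0\le|w|\le1$,
\[
\frac1{2\pi}\int_{-\pi/2}^{\pi/2}a(w)\,G(w)\,\ell(w)^{-d}\,\dd\theta=\frac{G(w_*)\,\ell_*^{-d}}{\sqrt{2\pi V}}\big(a(w_*)+o(1)\big).
\]
\end{lemma}

\begin{proof}
We first show that, for $|\theta|\le\pi/2$,
\begin{equation}\label{decay}
\ell_*^2-|\ell(w)|^2\ge c\,\ell_*\log(1+\theta^2/\delta^2).
\end{equation}
Suppose that $w_*$ stays away from $1$. The Taylor coefficients of $\ell$ are nonnegative, and those of $w$ and $w^3$ already give the lower bound $c\sin^2\theta$, which suffices.

Suppose now that $w_*$ is close to $1$. From $|1-w|^2=\delta^2+4w_*\sin^2(\theta/2)$ we get
\[
0\le\Re\ell(w)\le\ell_*-c\log(1+\theta^2/\delta^2).
\]
On the other hand, $(\operatorname{Im}\ell(w))^2\le C\min(1,\theta^2/\delta^2)$. As $\ell_*$ is large, \eqref{decay} follows.

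From \eqref{decay} we obtain
\[
|\ell(w)/\ell_*|^{b/2}\le(1+\theta^2/\delta^2)^{-c\chi\delta}.
\]
The integral of the right side is $O(\delta/\sqrt{\chi\delta})=O(V^{-1/2})$, which is the first claim.

Since $|1+w^2/3|\le1+w_*^2/3$, the same function dominates the normalized integrand of the second claim. For $|\theta|\le c\delta$, Taylor's formula gives
\[
G(w)=G(w_*)\exp\big(-\tfrac12V\theta^2+O(\chi|\theta|^3/\delta^2)\big).
\]
For $\theta=O(V^{-1/2})$ the error in the exponent is $O((\chi\delta)^{-1/2})$, and $\ell(w)/\ell_*\to1$. Dominated convergence in the variable $\theta\sqrt V$ completes the proof.
\end{proof}

\section{Table of numerical comparisons}\label{appB}

The table shows the ratio of the exact value, taken from the tables of \cite{BR}, to the leading term of our formul\ae. It is not used in the proofs.

\begin{center}
\begin{tabular}{lcccc}
correlator & $g$ & $n$ & compared with & ratio\\\hline
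$\langle\tau_{3/2}^6\rangle$ & 3 & 6 & \eqref{main1}, $N=1$ & 0.91\\
$\langle\tau_2^6\rangle$ & 5 & 6 & \eqref{main1}, $N=1$ & 0.96\\
$\langle\tau_2\tau_3^4\rangle$ & 7 & 5 & \eqref{main1}, $N=1$ & 0.98\\
$\langle\tau_{14}\tau_{15}\rangle$ & 19 & 2 & \eqref{main1}, $N=1$ & 0.99\\
$\langle\tau_{14}\tau_{15}\rangle$ & 19 & 2 & \eqref{main2}, $b=10$ & 0.90\\
$\langle\tau_{49}\rangle$ & 33 & 1 & \eqref{main2}, $b=16$ & 0.94
\end{tabular}
\end{center}

\begin{thebibliography}{EGGGL}

\bibitem[Ag]{Ag} A.~Aggarwal, Large genus asymptotics for intersection numbers and principal strata volumes of quadratic differentials, \emph{Invent. Math.} 226 (2021).

\bibitem[Al]{Al1} A.~Alexandrov, Open intersection numbers, matrix models and MKP hierarchy, \emph{JHEP} (2015), arXiv:1410.1820.

\bibitem[ABT]{ABT} A.~Alexandrov, A.~Buryak, R.~J.~Tessler, Refined open intersection numbers and the Kontsevich--Penner matrix model, \emph{JHEP} (2017), arXiv:1702.02319.

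\bibitem[BJL]{BJL} W.~Balser, W.~B.~Jurkat, D.~A.~Lutz, Birkhoff invariants and Stokes' multipliers for meromorphic linear differential equations, \emph{J. Math. Anal. Appl.} 71 (1979).

\bibitem[Be]{Be} M.~Bertola, The dependence on the monodromy data of the isomonodromic tau function, \emph{Comm. Math. Phys.} 294 (2010).

\bibitem[BR]{BR} M.~Bertola, G.~Ruzza, The Kontsevich--Penner matrix integral, isomonodromic tau functions and open intersection numbers, \emph{Ann. Henri Poincar\'e} 20 (2019), arXiv:1711.03360.

\bibitem[BH]{BH} E.~Br\'ezin, S.~Hikami, Random matrix, singularities and open/close intersection numbers, \emph{J. Phys. A} 48 (2015).

\bibitem[Bu]{Bu} A.~Buryak, Open intersection numbers and the wave function of the KdV hierarchy, \emph{Mosc. Math. J.} 16 (2016).

\bibitem[BT]{BT} A.~Buryak, R.~J.~Tessler, Matrix models and a proof of the open analog of Witten's conjecture, \emph{Comm. Math. Phys.} 353 (2017).

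\bibitem[DGZZ]{DGZZ} V.~Delecroix, \'E.~Goujard, P.~Zograf, A.~Zorich, Masur--Veech volumes, frequencies of simple closed geodesics, and intersection numbers of moduli spaces of curves, \emph{Duke Math. J.} 170 (2021).

\bibitem[EGGGL]{EGGGL} B.~Eynard, E.~Garcia-Failde, A.~Giacchetto, P.~Gregori, D.~Lewa\'nski, Resurgent large genus asymptotics of intersection numbers, arXiv:2309.03143.

\bibitem[GY]{GY} J.~Guo, D.~Yang, On the large genus asymptotics of psi-class intersection numbers, \emph{Math. Ann.} 388 (2024).

\bibitem[GYZ]{GYZ} J.~Guo, D.~Yang, D.~Zagier, On uniform large genus asymptotics of Witten's intersection numbers, arXiv:2603.15233.

\bibitem[IIKS]{IIKS} A.~Its, A.~Izergin, V.~Korepin, N.~Slavnov, Differential equations for quantum correlation functions, \emph{Internat. J. Modern Phys. B} 4 (1990).

\bibitem[JMU]{JMU} M.~Jimbo, T.~Miwa, K.~Ueno, Monodromy preserving deformation of linear ordinary differential equations with rational coefficients I, \emph{Physica D} 2 (1981).

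\bibitem[PST]{PST} R.~Pandharipande, J.~P.~Solomon, R.~J.~Tessler, Intersection theory on moduli of disks, open KdV and Virasoro, \emph{Geom. Topol.} 28 (2024).

\bibitem[Sa]{Sa} B.~Safnuk, Combinatorial models for moduli spaces of open Riemann surfaces, arXiv:1609.07226.

\bibitem[Ten]{Ten} G.~Tenenbaum, \emph{Introduction to Analytic and Probabilistic Number Theory}, 3rd ed., AMS, 2015.

\bibitem[Te]{Te} R.~J.~Tessler, The combinatorial formula for open gravitational descendents, \emph{Geom. Topol.} 27 (2023).

\bibitem[Wan]{Wan} G.~Wang, The identification of the extended refined open partition function and the Kontsevich--Penner matrix model, arXiv:2511.16919.

\bibitem[Was]{Was} W.~Wasow, \emph{Asymptotic Expansions for Ordinary Differential Equations}, Interscience, 1965.

\end{thebibliography}

\end{document}
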